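\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\ext}{\mathfrak{e}}
\newcommand{\Ksix}{K_{\mathrm{six}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Graph $C^*$-algebras with one ideal]{A short proof of the classification of graph $C^*$-algebras with one ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Eilers and Tomforde that the six-term exact sequence in $K$-theory determines the stable isomorphism class of a graph $C^*$-algebra with exactly one proper nontrivial ideal. The same proof gives their theorem on graph $C^*$-algebras whose largest proper ideal is AF. The main observation is that a cycle outside the ideal acts on it as a unilateral shift, which makes the extension purely large. A short diagram chase in $KK$-theory does the rest. Neither full extensions, nor the corona factorization property, nor any earlier classification of extensions by the six-term sequence is needed.
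\end{abstract}

\maketitle

\section{Introduction}

A simple graph $C^*$-algebra is either AF or a Kirchberg algebra, so its stable isomorphism class can be read from its $K$-theory by the theorem of Elliott \cite{Ell} or that of Kirchberg and Phillips \cite{Phi,RorBook}. When there is one nontrivial ideal, the natural invariant is the six-term exact sequence. R\o rdam \cite{Ror} proved that it is complete for essential extensions of stable Kirchberg algebras in the bootstrap class. His method has three steps: show that the extensions are absorbing, match their classes in $KK^1$ by $KK$-equivalences of the ideals and of the quotients, and lift these equivalences to isomorphisms. Eilers, Restorff and Ruiz \cite{ERR09} extended the method to ideals and quotients that may be finite, assuming that the extension is full and that the ideal has the corona factorization property.

Eilers and Tomforde \cite[Theorems~4.5 and~4.7]{ET} deduced that the six-term sequence classifies graph $C^*$-algebras with one nontrivial ideal, and also those whose largest proper ideal is AF. Their main task is to verify fullness. They pass to a unital corner, build an approximate unit of projections in its ideal, check the stability criterion of Hjelmborg and R\o rdam \cite{HR}, and then stabilize again. Fullness and corona factorization show that the extension is purely large \cite{KN}, hence absorbing \cite{EK}. The matching of classes in $KK^1$ is \cite[Theorem~2.3]{ERR09}, whose proof uses range and embedding theorems for Kirchberg algebras to reach the argument of \cite[\S3]{Ror}. Later work gives more general fullness criteria \cite{ERR13,ERR14} and finer classification results \cite{GR}, again by way of fullness and corona factorization. A different approach, through moves on graphs, applies to unital graph $C^*$-algebras \cite{ERRS}.

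In this paper we keep R\o rdam's three steps and prove the first two directly. Suppose that the quotient is purely infinite. A cycle outside the ideal then gives a partial isometry $t$ with $t^{*n}y\to0$ for every $y$ in the ideal. This one fact exhibits a stable corner of the ideal, and it also removes the error made in lifting a relation from the quotient. Pure largeness follows at once, whatever the ideal may be. For the second step we use that the quotient has free $K_1$-group and that the exponential map vanishes. The obstruction to matching the classes in $KK^1$ is then visibly zero. The three cases in which an infinite algebra occurs are treated together.

Apart from basic facts about graph algebras and $KK$-theory, we quote only the classification of AF-algebras and of Kirchberg algebras, the Universal Coefficient Theorem, and the absorption theorem of Elliott and Kucerovsky as corrected by Gabe. The earlier proof rests on these as well. We use no result of \cite{ET}, \cite{ERR09} or \cite{Ror}, but several ideas have precedents. Running many times around a cycle to obtain stability is the idea of \cite[Proposition~3.10]{ET}. Removing an error by compressing with isometries that tend to zero is a standard device when the ideal is known to be stable; see \cite[Lemma~3.3]{ERR14}. Pure largeness of extensions coming from finite graphs was recently studied by Chan \cite[\S5]{Chan}. Our Lemma~\ref{lem:KK} is a special case of the results of \cite{Ror,ERR09} mentioned above, and its hypotheses were used for another purpose in \cite{ERR18}. What we contribute are the direct proofs of Proposition~\ref{prop:large} and Lemma~\ref{lem:KK}.

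In \S\ref{sec:notation} we fix notation and state the results that we quote. In \S\ref{sec:graph} we prove that the extensions are purely large. In \S\ref{sec:class} we match their classes in $KK^1$ and obtain the two classification results, Theorem~\ref{thm:one} and Theorem~\ref{thm:AF}.

\section{Notation and conventions}\label{sec:notation}

Ideals are closed and two-sided, and $\K$ denotes the compact operators, with matrix units $e_{ij}$. An element or a subalgebra is \emph{full} if it lies in no proper ideal. A proper ideal $I$ of $A$ is the \emph{largest proper ideal} if it contains all proper ideals. In that case $A/I$ is simple and every element of $A\setminus I$ is full. A unique proper nontrivial ideal is simple and is the largest proper ideal.

A \emph{Kirchberg algebra} is a separable, nuclear, simple, purely infinite $C^*$-algebra. In such an algebra every nonzero hereditary subalgebra contains an infinite projection, and for nonzero positive $a,b$ there is $c$ with $c^*ac=b$ \cite[Proposition~4.1.1]{RorBook}. The positive cone of $K_0$ is the whole group for a Kirchberg algebra, and is a proper subset for a nonzero AF-algebra. So the order on $K_0$ distinguishes the two types.

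\subsection{Graph $C^*$-algebras}
Let $E=(E^0,E^1,r,s)$ be a countable directed graph. The algebra $C^*(E)$ is universal for orthogonal projections $p_v$ ($v\in E^0$) and partial isometries $s_e$ ($e\in E^1$) with orthogonal ranges such that $s_e^*s_e=p_{r(e)}$, $s_es_e^*\le p_{s(e)}$, and $p_v=\sum_{s(e)=v}s_es_e^*$ when $0<|s^{-1}(v)|<\infty$. For a path $\lambda$ we write $s_\lambda$ for the product of the $s_e$ along $\lambda$, with $s_v=p_v$. Then $s_\lambda^*s_\nu=0$ unless one of $\lambda,\nu$ is an initial segment of the other.

A set $H\subseteq E^0$ is \emph{hereditary} if no edge leaves it. We write $E_H$ and $E\setminus H$ for the subgraphs induced on $H$ and on $E^0\setminus H$, and $I_H$ for the ideal generated by $\{p_v:v\in H\}$. We use the following facts.

\begin{itemize}
\item[(G1)] Every graph $C^*$-algebra is separable, nuclear and in the bootstrap class $\mathcal N$ \cite[Remark~4.3]{Rae}. It is stably isomorphic to the $C^*$-algebra of a row-finite graph \cite[Theorem~2.11]{DT}.
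\item[(G2)] If $E$ is row-finite, each gauge-invariant ideal of $C^*(E)$ has the form
\[
I_H=\overline{\operatorname{span}}\{s_\lambda s_\nu^*: r(\lambda)=r(\nu)\in H\}
\]
for a hereditary set $H$ such that $C^*(E)/I_H\cong C^*(E\setminus H)$ canonically and $C^*(E_H)$ is a full corner of $I_H$ \cite[Theorem~4.1 and Lemma~4.3]{BPRS}.
\item[(G3)] $C^*(E)$ is AF if and only if $E$ has no cycle. A simple graph $C^*$-algebra that is not AF is a Kirchberg algebra \cite[Corollary~2.13 and Remark~2.16]{DT}.
\item[(G4)] If $E$ is row-finite, then $K_1(C^*(E))$ is free and $K_0(C^*(E))$ is generated by the classes $[p_v]$ \cite[Theorem~3.2]{RSz}.
\end{itemize}

\subsection{Extensions}
Consider extensions of separable nuclear $C^*$-algebras
\begin{equation}\label{eq:ext}
\ext_k:\quad 0\longrightarrow I_k\xrightarrow{\ \iota_k\ }A_k\xrightarrow{\ \pi_k\ }Q_k\longrightarrow0\qquad(k=1,2).
\end{equation}
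An \emph{isomorphism of their six-term sequences} is a triple of graded group isomorphisms
\[
\alpha:K_*(I_1)\to K_*(I_2),\quad \beta:K_*(A_1)\to K_*(A_2),\quad \gamma:K_*(Q_1)\to K_*(Q_2)
\]
commuting with the six maps. We call one of these maps \emph{ordered} if it takes the positive cone of $K_0$ onto the positive cone. As in \cite{ET}, $\Ksix(\ext_1)\cong\Ksix(\ext_2)$ means that there is such a triple with all three maps ordered. This invariant is unchanged by tensoring with $\K$.

We write Kasparov products from right to left, like compositions, and use the same letter for a $*$-homomorphism and its $KK$-class. The extension $\ext_k$ has a class $x_k\in KK^1(Q_k,I_k)$, which induces the index and exponential maps. The diagram $SQ_k\to I_k\to A_k\to Q_k$ with arrows $x_k,\iota_k,\pi_k$ is an exact triangle in $KK$ \cite[\S2]{MN}, up to a universal sign that plays no role. We need two consequences: the long exact sequence, and the axiom that a commuting square extends to a morphism of triangles.

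\begin{itemize}
\item[(T1)] We have $\iota_kx_k=0$ and $x_k\pi_k=0$. If $D$ is separable and $y\in KK^1(D,I_k)$ satisfies $\iota_ky=0$, then $y=x_kc$ for some $c\in KK(D,Q_k)$.
\item[(T2)] If $a\in KK(I_1,I_2)$ and $c\in KK(Q_1,Q_2)$ satisfy $ax_1=x_2c$, then there is $b\in KK(A_1,A_2)$ with $b\iota_1=\iota_2a$ and $\pi_2b=c\pi_1$.
\end{itemize}

For $C\in\mathcal N$ and separable $D$, the Universal Coefficient Theorem (UCT) of \cite{RS} is the natural short exact sequence
\[
\Ext^1_{\mathbb Z}(K_*(C),K_{*+j+1}(D))\rightarrowtail KK^j(C,D)\twoheadrightarrow\Hom(K_*(C),K_{*+j}(D)).
\]
Naturality also holds for the product with $x_k$, since $x_k$ is the inclusion of $SQ_k$ in the mapping cone of $\pi_k$ followed by the inverse of the $KK$-equivalence given by the inclusion of $I_k$ in that cone.

\begin{theorem}[Elliott; Kirchberg and Phillips]\label{thm:lift}
Let $C$ and $D$ be stable, and either both AF or both Kirchberg algebras in $\mathcal N$. Every element of $KK(C,D)$ inducing an ordered isomorphism on $K$-theory is the class of a $*$-isomorphism.
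\end{theorem}

For AF-algebras this is \cite[Theorem~4.3]{Ell}, because the UCT gives $KK(C,D)=\Hom(K_0(C),K_0(D))$. For Kirchberg algebras the element is invertible by \cite[Proposition~7.3]{RS}, and \cite[Theorem~8.4.1]{RorBook} applies.

An extension $0\to J\to B\to Q\to0$ of separable $C^*$-algebras is \emph{purely large} if, for each $z\in B\setminus J$, the algebra $\overline{zJz^*}$ contains a stable $C^*$-subalgebra that is full in $J$.

\begin{theorem}[Elliott and Kucerovsky \cite{EK}; Gabe {\cite[Theorem~2.1]{Gabe}}]\label{thm:absorb}
Let $J$ be separable and stable, and let $Q$ be separable, nuclear and nonunital. Then every purely large extension of $Q$ by $J$ is absorbing. Consequently, two such extensions with the same class in $KK^1(Q,J)$ have isomorphic middle algebras.
\end{theorem}

The last sentence holds because $KK^1(Q,J)=\Ext(Q,J)$, and absorbing extensions with the same class have Busby maps that are conjugate by a unitary multiplier of $J$ \cite[\S15.12]{Bla}.

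\section{Preliminary graph $C^*$-algebra results}\label{sec:graph}

We first collect what (G1)--(G4) say about a largest proper ideal.

\begin{lemma}\label{lem:structure}
Let $A$ be a graph $C^*$-algebra with largest proper ideal $I$, and put $Q=A/I$. There are a row-finite graph $E$, a set $H$ as in \textup{(G2)}, and an isomorphism $A\otimes\K\cong C^*(E)\otimes\K$ taking $I\otimes\K$ onto $I_H\otimes\K$. Moreover:
\begin{enumerate}
\item $I$, $A$ and $Q$ are nuclear and belong to $\mathcal N$.
\item $Q$ is AF or a Kirchberg algebra, and so is $I$ if it is simple.
\item $K_1(Q)$ is free, and $K_0(A)\to K_0(Q)$ is surjective.
\item If $I$ and $Q$ are AF, then $A$ is AF.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $E$ by (G1). The largest proper ideal of $C^*(E)$ is invariant under every automorphism, so it equals some $I_H$. By (G2), $I$ and $Q$ are stably isomorphic to $C^*(E_H)$ and $C^*(E\setminus H)$. Now (1) follows from (G1) and (2) from (G3). Part (3) follows from (G4), since the vertex projections of $E\setminus H$ lift to $C^*(E)$. Finally, every cycle of $E$ lies in $E_H$ or in $E\setminus H$, so (4) follows from (G3).
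\end{proof}

Suppose that $p=t^*t$ is a projection and $tt^*\le p$, so that $t$ is an isometry in the corner with unit $p$. As in the Wold decomposition, the elements
\begin{equation}\label{eq:units}
f_{ij}=t^i(p-tt^*)t^{*j}\quad(i,j\ge0)\qquad\text{satisfy}\qquad\sum_{i<n}f_{ii}=p-t^nt^{*n}
\end{equation}
and form a system of matrix units. The next lemma takes the place of all arguments about fullness.

\begin{lemma}\label{lem:shift}
Let $J$ be an ideal of a separable $C^*$-algebra $B$ such that $B/J$ is a Kirchberg algebra. Suppose that $t\in B$, that $p=t^*t$ is a full projection with $tt^*\le p$, and that
\begin{equation}\label{eq:shift}
\|t^{*n}y\|\to0\qquad\text{for all }y\in J.
\end{equation}
Then $0\to J\to B\to B/J\to0$ is purely large.
\end{lemma}

\begin{proof}
The $f_{ij}$ of \eqref{eq:units} are multipliers of $pJp$, and by \eqref{eq:shift} the sum $\sum_if_{ii}$ converges strictly to the identity. Hence $pJp\cong f_{00}Jf_{00}\otimes\K$ is stable. It is full in $J$ because $p$ is full in $B$.

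Let $z\in B\setminus J$. As $B/J$ is simple and purely infinite, there is $c\in B$ with $c^*z^*zc=p+y$ for some $y\in J$. Put $z_n=zct^n$. Then
\[
z_n^*z_n=p+t^{*n}yt^n\longrightarrow p,
\]
so $z_n^*z_n$ is invertible in $pBp$ for some $n$. The element $u=z_n(z_n^*z_n)^{-1/2}$ lies in $zB$ and satisfies $u^*u=p$. Thus $uJu^*\subseteq zJz^*$. Conjugation by $u$ is an isomorphism of $pJp$ onto $uJu^*$, and these two algebras generate the same ideal. So $uJu^*$ is stable and full in $J$.
\end{proof}

\begin{proposition}\label{prop:large}
Let $A$ be a graph $C^*$-algebra with a nonzero largest proper ideal $I$. If $I$ or $A/I$ is a Kirchberg algebra, then
\[
0\to I\otimes\K\to A\otimes\K\to(A/I)\otimes\K\to0
\]
is purely large.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:structure} we may work with $B=C^*(E)\otimes\K$ and $J=I_H\otimes\K$.

Suppose that $A/I$ is a Kirchberg algebra. By (G3) there is a cycle $\mu$ in $E\setminus H$, based at $v$, say. Put $t=s_\mu\otimes e_{11}$. Then $tt^*\le t^*t=p_v\otimes e_{11}$, and this projection is full because it is not in $J$. No vertex of $\mu$ is in $H$, so a path $\lambda$ that ends in $H$ is never an initial segment of $\mu^n$. Therefore
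\[
s_\mu^{*n}s_\lambda=0\qquad\text{whenever } r(\lambda)\in H\text{ and }n>|\lambda|.
\]
By (G2), this proves \eqref{eq:shift} on a dense subspace of $J$, and hence on $J$. Lemma~\ref{lem:shift} applies.

Suppose instead that $I$ is a Kirchberg algebra, and let $z\in B\setminus J$. The annihilator of $J$ is a proper ideal of $B$, so it is contained in $J$ and is zero. Thus $\overline{zJz^*}$ is a nonzero hereditary subalgebra of $J$, and it contains an element $t$ such that $t^*t$ is a projection properly dominating $tt^*$. The matrix units \eqref{eq:units} generate a copy of $\K$ in $\overline{zJz^*}$, which is full because $J$ is simple.
\end{proof}

\begin{example}
Let $E$ have two or more loops at a vertex $v$, one edge from $v$ to a sink $w$, and nothing else. Take $H=\{w\}$. Then $p_vI_Hp_v$ is the algebra of compact operators on the Hilbert space with a basis $\delta_\lambda$ indexed by the paths from $v$ to $w$. A loop $\mu$ acts by $\delta_\lambda\mapsto\delta_{\mu\lambda}$. This is a unilateral shift, and $f_{00}$ is the projection onto the span of the paths that do not begin with $\mu$.
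\end{example}

\section{Classification}\label{sec:class}

It remains to match the classes of the two extensions. By Lemma~\ref{lem:structure}, the following lemma applies to graph $C^*$-algebras with a largest proper ideal.

\begin{lemma}\label{lem:KK}
Let $\ext_1$ and $\ext_2$ be extensions as in \eqref{eq:ext}, with all algebras in $\mathcal N$. Assume that $K_1(Q_1)$ is free and that $K_0(A_1)\to K_0(Q_1)$ is surjective. If $(\alpha,\beta,\gamma)$ is an isomorphism of the six-term sequences, then there are $a\in KK(I_1,I_2)$ and $c\in KK(Q_1,Q_2)$ with
\[
a_*=\alpha,\qquad c_*=\gamma,\qquad ax_1=x_2c.
\]
\end{lemma}

\begin{proof}
By the UCT, choose $a$ and $b$ with $a_*=\alpha$ and $b_*=\beta$. The element $w=\iota_2a-b\iota_1$ vanishes on $K$-theory, so it belongs to
\[
\Ext^1_{\mathbb Z}(K_0(I_1),K_1(A_2))\oplus\Ext^1_{\mathbb Z}(K_1(I_1),K_0(A_2)).
\]
By naturality, $wx_1$ is obtained by pulling back the two components along the index map $K_1(Q_1)\to K_0(I_1)$ and the exponential map $K_0(Q_1)\to K_1(I_1)$. The first map has free domain and the second is zero. So $wx_1=0$, and hence $\iota_2ax_1=b\iota_1x_1=0$. Now (T1) and then (T2) give $c'\in KK(Q_1,Q_2)$ and $b'\in KK(A_1,A_2)$ with
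\[
ax_1=x_2c',\qquad b'\iota_1=\iota_2a,\qquad\pi_2b'=c'\pi_1.
\]

To correct $c'$, we find a graded homomorphism $h:K_*(Q_1)\to K_*(A_2)$ with
\begin{equation}\label{eq:h}
\pi_{2*}h=\gamma-c'_*.
\end{equation}
In degree $1$ we have $x_{2*}(\gamma-c'_*)=\alpha x_{1*}-a_*x_{1*}=0$. So $\gamma-c'_*$ takes values in the image of $\pi_{2*}$, and $h$ exists because $K_1(Q_1)$ is free. In degree $0$ we have $(\beta-b'_*)\iota_{1*}=\iota_{2*}\alpha-\iota_{2*}a_*=0$. Since $K_0(Q_1)$ is the cokernel of $\iota_{1*}$, there is $h$ with $\beta-b'_*=h\pi_{1*}$. Then
\[
\pi_{2*}h\pi_{1*}=\pi_{2*}(\beta-b'_*)=(\gamma-c'_*)\pi_{1*},
\]
and cancelling the surjection $\pi_{1*}$ gives \eqref{eq:h}.

By the UCT, choose $d\in KK(Q_1,A_2)$ with $d_*=h$, and put $c=c'+\pi_2d$. Then $c_*=\gamma$ by \eqref{eq:h}, and $x_2c=x_2c'=ax_1$ because $x_2\pi_2=0$.
\end{proof}

From now on $A_k$ is a graph $C^*$-algebra with largest proper ideal $I_k$, and $\ext_k$ is the associated extension, with $Q_k=A_k/I_k$.

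\begin{proposition}\label{prop:main}
Suppose that each $I_k$ is nonzero and is AF or simple, and that $I_1$ and $Q_1$ are not both AF. If there is an isomorphism $(\alpha,\beta,\gamma)$ of the six-term sequences with $\alpha$ and $\gamma$ ordered, then $A_1\otimes\K\cong A_2\otimes\K$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:structure}, each of $I_1,I_2,Q_1,Q_2$ is a nonzero AF-algebra or a Kirchberg algebra in $\mathcal N$. Since $\alpha$ and $\gamma$ are ordered, $I_1$ and $I_2$ have the same type, as do $Q_1$ and $Q_2$. Tensor both extensions with $\K$, keeping the notation. They are then purely large by Proposition~\ref{prop:large}.

Take $a$ and $c$ from Lemma~\ref{lem:KK}. By Theorem~\ref{thm:lift} they are the classes of $*$-isomorphisms $\varphi:I_1\to I_2$ and $\psi:Q_1\to Q_2$. The extension
\[
0\longrightarrow I_2\xrightarrow{\ \iota_1\varphi^{-1}\ }A_1\xrightarrow{\ \psi\pi_1\ }Q_2\longrightarrow0
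\]
is purely large and has class $ax_1c^{-1}=x_2$. The algebra $Q_2$ is nonzero and stable, hence nonunital. Theorem~\ref{thm:absorb} now shows that the stabilized algebras $A_1$ and $A_2$ are isomorphic.
\end{proof}

\begin{theorem}[{\cite[Theorem~4.5]{ET}}]\label{thm:one}
Let $A_1$ and $A_2$ be graph $C^*$-algebras, each with exactly one proper nontrivial ideal. Then
\[
A_1\otimes\K\cong A_2\otimes\K\quad\Longleftrightarrow\quad\Ksix(\ext_1)\cong\Ksix(\ext_2).
\]
If $I_1$ or $Q_1$ is purely infinite, the order on the groups $K_0(A_k)$ may be omitted from the invariant. If $I_1,I_2,Q_1,Q_2$ are all AF, then $A_1\otimes\K\cong A_2\otimes\K$ if and only if $K_0(A_1)\cong K_0(A_2)$ as ordered groups.
\end{theorem}

\begin{proof}
An isomorphism of the stabilizations matches their largest proper ideals, and so induces $\Ksix(\ext_1)\cong\Ksix(\ext_2)$. For the converse, if $I_1$ or $Q_1$ is purely infinite we apply Proposition~\ref{prop:main}, which makes no use of the order on $K_0(A_k)$. Otherwise $I_1$ and $Q_1$ are AF, and the orders on $K_0$ show that $I_2$ and $Q_2$ are AF as well. Whenever these four algebras are AF, so are $A_1$ and $A_2$, by Lemma~\ref{lem:structure}(4). Elliott's theorem then classifies them up to stable isomorphism by their ordered $K_0$-groups.
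\end{proof}

\begin{theorem}[{\cite[Theorem~4.7]{ET}}]\label{thm:AF}
Let $A_1$ and $A_2$ be graph $C^*$-algebras, each with a largest proper ideal that is AF. Then
\[
A_1\otimes\K\cong A_2\otimes\K\quad\Longleftrightarrow\quad\Ksix(\ext_1)\cong\Ksix(\ext_2).
\]
If $Q_1$ and $Q_2$ are purely infinite, only the order on the groups $K_0(I_k)$ is needed.
\end{theorem}

\begin{proof}
Necessity is proved as before. For sufficiency, note first that $\gamma$ is automatically ordered when both quotients are purely infinite. So in every case $\alpha$ and $\gamma$ are ordered, and $Q_1$ and $Q_2$ have the same type. If they are AF, then so are $A_1$ and $A_2$, and Elliott's theorem applies to $\beta$. Suppose that they are Kirchberg algebras. A nonzero AF-algebra has nonzero $K_0$-group, so $I_1$ and $I_2$ are both nonzero or both zero. In the first case Proposition~\ref{prop:main} applies. In the second $A_k=Q_k$, and we lift $\gamma$ by the UCT and Theorem~\ref{thm:lift}.
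\end{proof}

\begin{remark}
Theorem~4.7 of \cite{ET} also assumes Condition~(K), which we have not needed. Its opening sentence mentions only the order on $K_0(I)$, while its precise formulation uses $\Ksix$ with all three orders, as we do. The other orders cannot be dropped when AF quotients are allowed, as the pair $\mathbb C$ and $\mathcal O_\infty$ with $I=0$ shows; see also \cite[Remark~4.6]{ET}.
\end{remark}

\end{document}
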